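\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.5in}
\begin{center}
{\LARGE \bf Sum Rule for the Quark CP Phase\\ from A$_4$ Family Symmetry\\}
\vspace{1.0in}
\end{center}
\begin{abstract}
An $A_4$ model of quarks is constructed with SU(5) assignments and spontaneous
CP violation. Its mass matrices have nine real parameters for ten observables.
They are shown to be equivalent to one exact sum rule, stable under
renormalization, which fixes the CP phase $\gamma$ in terms of quark masses and
mixing angles. No special value is assumed for any phase. We obtain
$\gamma=(65.1\pm0.2)^\circ$ at tree level, in agreement with data and ten times
more precise than the direct measurement. This also gives a correlation
between $|V_{ub}|$ and $\beta$ which does not follow from unitarity.
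\end{abstract}

\newpage
\baselineskip 20pt

The group $A_4$ has been used as a family symmetry for twenty-five years
\cite{mr01,bmv03}, mostly for leptons. For quarks, Ma, Sawanaka, and Tanimoto
\cite{mst06} proposed that the singlets $d^c$ form a triplet, as SU(5)
suggests, and couple to a scalar triplet with three unequal vacuum expectation
values. They fitted the ten quark observables with ten parameters and found a
strong correlation between $|V_{ub}|$ and the CP phase $\beta$. However, their
inputs included $|V_{us}|$, $|V_{cb}|$, and the invariant $J_{CP}$
\cite{jarlskog}, which is twice the area of the unitarity triangle. Any unitary
matrix therefore obeys
\begin{equation}
\left|\frac{V_{ud}V_{ub}}{V_{cd}V_{cb}}\right|^2
=\bar\eta^2+(1-\bar\eta\cot\beta)^2,\qquad
\bar\eta=\frac{J_{CP}}{|V_{cd}V_{cb}|^2}.
\label{unitarity}
\end{equation}
With those inputs, $|V_{ub}|$ and $\beta$ are correlated in every model with
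three families. A test of $A_4$ requires a relation beyond this one.

It has since been shown that one triplet of Higgs doublets with exact $A_4$
cannot describe quarks \cite{gss13}. With soft breaking there is a good fit,
again with ten parameters and with no analytic relation known \cite{bcrs23}.
Nine parameters suffice in a recent modular $S_4'$ model \cite{pt26}. There CP
is broken explicitly by a fitted complex coupling, and the agreement with data
depends on the scale of supersymmetry breaking and on the choice of $|V_{ub}|$
and $|V_{cb}|$. The sharpest predictions come from zeros in the mass matrices
combined with a phase of $\pi/2$, or another multiple of $\pi/8$, and sometimes
also a fixed ratio of entries \cite{hs25,afhm26}. These special values are
suggested by the measured triangle. They are either postulated or obtained from
additional discrete symmetries chosen for the purpose \cite{akls11}.

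In this paper we show that $A_4$ itself can determine the phase. We keep the
triplet structure of Ref.~\cite{mst06}, and replace all mixing in the $u$
sector by one real parameter. The resulting nine-parameter mass matrices follow
from the symmetries and the minimum of the scalar potential, and they are solved
exactly. The angle $\gamma$ is $60^\circ$, as a result of the cube root of unity
in the $A_4$ multiplication rules, plus a shift of $5.1^\circ$ which is
calculated from the quark masses and mixing angles. The general idea of
obtaining a CP phase from group theory is old \cite{geom}. To our knowledge, the
sum rule of Eq.~(\ref{rule}) below is new.

Let the quark doublets $Q_i=(u_i,d_i)$ and the singlets $u^c_i$ transform alike,
as they must in the \underline{10} of SU(5), and let $d^c_j\sim\underline{3}$.
We add three heavy pairs $D_i,D^c_i$ from $\underline{5}+\underline{5}^*$.
Following Barr and Chen \cite{bc12}, each \underline{10} is given its own parity
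$P_i$, so that all flavor mixing comes from the heavy fermions. The scalars are
one Higgs doublet $H$, which is neutral under all family symmetries, a real
gauge-singlet triplet $\phi_j$, and four complex singlets $\sigma_a$. The
assignments are
\begin{equation}
\begin{array}{c|cccc|ccccc}
 & Q_i,u^c_i & d^c & D^c_i & D_1,D_2,D_3 & \phi & \sigma_1 & \sigma_2 &
 \sigma_3 & \sigma_4\\ \hline
A_4 & \underline{1} & \underline{3} & \underline{1} &
 \underline{1},\underline{1}',\underline{1}'' & \underline{3} & \underline{1} &
 \underline{1}'' & \underline{1}' & \underline{1}\\
\mbox{odd under} & P_i & - & P_i & - & - & P_1 & P_2 & P_3 & P_3\\
\mbox{U(1)} & 0 & 1 & 0 & -1 & 0 & 1 & 1 & 1 & 1
\end{array}
\end{equation}
The U(1) may be replaced by $Z_N$ with $N\geq5$ without changing any
renormalizable term. One generator of $A_4$ reverses the signs of two components
of a triplet. The other sends $\phi_j\to\phi_{j+1}$ and multiplies
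$\underline{1}'$ and $\underline{1}''$ by $\omega=\exp(2\pi i/3)$ and $\omega^2$.
The most general renormalizable Yukawa couplings are then
\begin{eqnarray}
&&\sum_i\Big[\,y^u_i\,Q_iu^c_iH+y_i\,Q_iD^c_i\tilde H+f_i\,\sigma_iD_iD^c_i
+\kappa_i\,D_i\sum_jW_{ij}\,\phi_jd^c_j\Big]\nonumber\\
&&+~f_4\,\sigma_4D_1D^c_3+{\rm H.c.},\qquad\quad
W=\begin{pmatrix}1&1&1\\1&\omega&\omega^2\\1&\omega^2&\omega\end{pmatrix}.
\label{yukawa}
\end{eqnarray}
We also impose CP in the form appropriate to $A_4$ \cite{gcp}, i.e.\ conjugation
together with the exchange of the second and third components of each triplet.
This sends each operator in Eq.~(\ref{yukawa}) to its Hermitian conjugate, so all
the couplings are real.

Consider next the scalar potential. It can depend on $\phi$ only through
$\phi_1\phi_2\phi_3$ and
\begin{equation}
A=\phi_1^2+\phi_2^2+\phi_3^2\sim\underline{1},\qquad
B=\phi_1^2+\omega\phi_2^2+\omega^2\phi_3^2\sim\underline{1}''.
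\end{equation}
Apart from $|\sigma_a|^2$, the only bilinears allowed by U(1) and the parities
are $\sigma_3\sigma_4^*\sim\underline{1}'$ and its conjugate. Among the ten
products $\sigma_a\sigma_b$, the only ones with equal quantum numbers are
$\sigma_1^2\sim\sigma_4^2$ and $\sigma_2^2\sim\sigma_3\sigma_4$. Hence the
renormalizable terms which depend on the phases of $\sigma_a$ are just
\begin{equation}
\lambda_1\,\sigma_1^2\sigma_4^{*2}+\lambda_2\,\sigma_2^2\sigma_3^*\sigma_4^*
+\lambda_3\,\sigma_3\sigma_4^*B+{\rm H.c.},
\end{equation}
with $\lambda_{1,2,3}$ real. At a stationary point, variation of the phase of
$\sigma_2$ shows that the second term is real. Variation of the phase of
$\sigma_3$ then shows that the third is real. From now on $\sigma_a$, $A$, and
$B$ also denote vacuum values, taken to be nonzero, and
$v_j=\langle\phi_j\rangle$. For any $\lambda_3\neq0$, we have found that
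\begin{equation}
\frac{\kappa_3f_4\,\sigma_4}{\kappa_1f_3\,\sigma_3}=k\,b,\qquad
b\equiv\frac{B}{A},\qquad k~\mbox{real}.
\label{lock}
\end{equation}
This remains true if an arbitrary function of $\phi$ is added to the potential.

Unequal $v_j$ are obtained by including one such term of dimension six,
$(\phi_1\phi_2\phi_3)^2/\Lambda^2$. For example,
\begin{eqnarray}
{\cal V}&=&(A-a)^2+(|\sigma_3|^2-w_3^2)^2+(|\sigma_4|^2-w_4^2)^2
+|\sigma_1^2-\eta_1\sigma_4^2|^2\nonumber\\
&&+~|\sigma_2^2-\eta_2\sigma_3\sigma_4|^2+|B-\eta_3\sigma_4\sigma_3^*|^2
+(\phi_1\phi_2\phi_3-p)^2/\Lambda^2
\end{eqnarray}
respects all the symmetries if its constants are real. Its zeros are global
minima. They have $|B|=|\eta_3w_3w_4|$, and the $v_j^2$ are the roots of
\begin{equation}
t^3-a\,t^2+\tfrac13\,(a^2-|B|^2)\,t-p^2=0.
\end{equation}
Any desired $v_j^2$ are thus reached by choosing $a$, $\eta_3$, and $p$. When they
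are all different, CP is broken spontaneously, and $v_2\leftrightarrow v_3$ gives
the conjugate vacuum.

The $u$ mass matrix is diagonal. The matrix linking $(d,D)$ with $(d^c,D^c)$ is
\begin{equation}
\begin{pmatrix}0&\mu\\ \kappa Wv&M\end{pmatrix},\qquad
M=\begin{pmatrix}f_1\sigma_1&0&f_4\sigma_4\\0&f_2\sigma_2&0\\
0&0&f_3\sigma_3\end{pmatrix},
\label{six}
\end{equation}
where $\mu$, $\kappa$, and $v$ are diagonal, with entries
$\mu_i=y_i\langle H\rangle$, $\kappa_i$, and $v_i$. We take $M$ to be far above the
electroweak scale. The light antiquarks then span the null space of
$(\kappa Wv,\,M)$, and their mass matrix is $-\mu N(1+N^\dagger N)^{-1/2}$ with
$N=M^{-1}\kappa Wv$. For $y_i$ of order unity, $N^\dagger N$ is of order
$m_b^2/\mu_i^2\sim3\times10^{-4}$, and we drop it. Using Eq.~(\ref{lock}) and
absorbing the phase of each row into $Q_i$, we obtain
\begin{equation}
{\cal M}_{dd^c}=\frac{1}{\sqrt A}
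\begin{pmatrix}h_1&0&0\\0&h_2&0\\0&0&h_3\end{pmatrix}
\begin{pmatrix}1&0&-kb\\0&1&0\\0&0&1\end{pmatrix}W
\begin{pmatrix}v_1&0&0\\0&v_2&0\\0&0&v_3\end{pmatrix},
\label{md}
\end{equation}
where $h_i=\sqrt A\,|\mu_i\kappa_i/f_i\sigma_i|$. For $k=0$ this is the $d$ mass
matrix of Ref.~\cite{mst06}.

Let $K={\cal M}_{dd^c}{\cal M}_{dd^c}^\dagger$ and $c=|b|<1$. Then
\begin{equation}
K=\begin{pmatrix}
h_1^2\,[1-c^2+(1-k)^2c^2]&h_1h_2\,(b^*-kb^2)&h_1h_3\,(1-k)\,b\\
h_1h_2\,(b-kb^{*2})&h_2^2&h_2h_3\,b^*\\
h_1h_3\,(1-k)\,b^*&h_2h_3\,b&h_3^2\end{pmatrix}.
\label{K}
\end{equation}
This depends on six real parameters: $h_{1,2,3}$, $k$, and the two ratios of
$v_j^2$ which make up $b$. With $m_u$, $m_c$, and $m_t$, there are nine in all, so
we expect one relation among the ten observables.

To find it, we do not need to diagonalize $K$. Define
$S_{ij}=K_{ij}-K_{i3}K_{3j}/K_{33}$ for $i,j=1,2$, and
\begin{equation}
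\rho=\frac{|S_{12}|}{\sqrt{S_{11}S_{22}}},\qquad
r=\frac{\sqrt{S_{22}K_{33}}}{|K_{23}|},\qquad
\Gamma=\arg\,(S_{12}K_{23}K_{31}).
\label{def}
\end{equation}
These three quantities are unchanged if each row of ${\cal M}_{dd^c}$ is
multiplied by a nonzero complex number. From Eq.~(\ref{K}),
\begin{equation}
S_{11}=h_1^2(1-c^2),\qquad S_{22}=h_2^2(1-c^2),\qquad
S_{12}=h_1h_2\,(b^*-b^2),
\label{S}
\end{equation}
where $k$ has canceled. Hence
\begin{equation}
\rho=\frac{|b^*-b^2|}{1-c^2},\qquad r^2=\frac{1-c^2}{c^2},\qquad
S_{12}K_{23}K_{31}=(h_1h_2h_3)^2(1-k)\,(b^{*3}-c^4).
\end{equation}
Take $k<1$. The number $b^{*3}-c^4=b^{*2}(b^*-b^2)$ then has phase $\Gamma$ and
modulus $c^2(1-c^2)\rho=c^4r^2\rho$, so that
\begin{equation}
b^{*3}=c^4\left(1+r^2\rho\,e^{i\Gamma}\right).
\label{cube}
\end{equation}
The squared modulus of this equation reads
$c^{-2}=1+2r^2\rho\cos\Gamma+r^4\rho^2$. Since $c^{-2}=1+r^2$, we arrive at
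\begin{equation}
\boxed{\;2\rho\cos\Gamma=1-\rho^2r^2.\;}
\label{rule}
\end{equation}
This sum rule is an exact consequence of Eq.~(\ref{md}), with no hierarchy
assumed. For $k>1$ the sign of $\cos\Gamma$ is reversed. That branch gives
$|\gamma|\simeq115^\circ$ and is excluded by data.

The mass matrices imply no other restriction. Let $K$ be any positive definite
matrix with $S_{12}K_{23}K_{31}\neq0$ which satisfies Eq.~(\ref{rule}). Set
$c^2=1/(1+r^2)$ and define $b$ by Eq.~(\ref{cube}). The sum rule guarantees that
$|b|=c$. Now choose
\begin{eqnarray}
&&h_1^2=\frac{S_{11}}{1-c^2},\qquad h_2^2=\frac{S_{22}}{1-c^2},\qquad
h_3^2=K_{33},\nonumber\\
&&1-k=\frac{|K_{13}|}{h_1h_3c},\qquad
\frac{v_j^2}{A}=\frac{1+2\,{\rm Re}\,(b\,\omega^{1-j})}{3}.
\label{inverse}
\end{eqnarray}
With these values, Eq.~(\ref{K}) reproduces $K_{33}$, $|K_{13}|$, $|K_{23}|$,
$S_{11}$, $S_{22}$, $|S_{12}|$, and $\Gamma$, which determine $K$ up to the phases
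of $Q_i$. It remains to check that $v_j^2>0$. The matrix $Wv^2W^\dagger/A$ is
Eq.~(\ref{K}) with $h_i=1$ and $k=0$. By Eq.~(\ref{S}), it is positive definite if
$c<1$ and $\rho<1$. Both conditions hold because the given $K$ is positive
definite.

We now express $\rho$, $r$, and $\Gamma$ in terms of observables. Because the $u$
mass matrix is diagonal, $K=V\,{\rm diag}(m_d^2,m_s^2,m_b^2)\,V^\dagger$, where $V$
is the CKM matrix or its complex conjugate. The two conjugate vacua interchange
these, so we may identify $V$ with the CKM matrix, and the sign of $J_{CP}$ is not
predicted. Let $z=m_d^2/m_s^2$, $\epsilon=m_s^2/m_b^2$, and
$g=V\,{\rm diag}(1,z,z\epsilon)\,V^\dagger$. The products $K_{33}S_{ij}$ are minors
of $K$, and $K^{-1}\det K=m_s^2m_b^2\,g$. Therefore
\begin{equation}
K_{33}\,(S_{11},\,S_{22},\,S_{12})=m_s^2m_b^2\,(g_{22},\,g_{11},\,-g_{12}).
\end{equation}
Unitarity gives
\begin{eqnarray}
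g_{12}&=&(1-z)\,V_{ud}V_{cd}^*-z(1-\epsilon)\,V_{ub}V_{cb}^*,\nonumber\\
K_{23}/m_b^2&=&(1-\epsilon)\,V_{cb}V_{tb}^*-\epsilon(1-z)\,V_{cd}V_{td}^*,\\
K_{31}/m_b^2&=&(1-\epsilon)\,V_{tb}V_{ub}^*-\epsilon(1-z)\,V_{td}V_{ud}^*.\nonumber
\end{eqnarray}
The first terms alone make $\Gamma$ equal to
$\gamma=\arg(-V_{ud}V_{ub}^*/V_{cd}V_{cb}^*)$. The second terms are smaller by
factors of $2\times10^{-6}$, $2\times10^{-5}$, and $8\times10^{-4}$ respectively.
Keeping only the last of these, we have to better than $10^{-4}$
\begin{eqnarray}
\rho&=&\frac{(1-z)\,|V_{ud}V_{cd}|}
{\sqrt{(|V_{ud}|^2+z|V_{us}|^2)(|V_{cd}|^2+z|V_{cs}|^2)}},\label{rho}\\
r&=&\frac{m_s}{m_b}\,\frac{\sqrt{|V_{ud}|^2+z|V_{us}|^2}}
{(1-\epsilon)\,|V_{cb}V_{tb}|},\label{r}\\
\Gamma&=&\gamma+\epsilon\left|\frac{V_{ud}V_{cd}V_{cb}}{V_{ub}}\right|\sin\gamma.
\label{Gamma}
\end{eqnarray}
If $m_d/m_s$ and $m_s/m_b$ go to zero at fixed mixing angles, then $\rho\to1$ and
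$r\to0$, and Eq.~(\ref{rule}) gives $\gamma=60^\circ$. The departure from this value
is governed mainly by $r\simeq m_s/(m_b|V_{cb}|)$.

The sum rule is derived at the scale of the heavy quarks, but it may be applied
directly at $M_Z$. The reason is that gauge interactions and the diagonal $u$
couplings, including that of the top quark, only rescale the rows of
${\cal M}_{dd^c}$. This leaves $\rho$, $r$, and $\Gamma$ unchanged. The remaining
evolution is of order $y_b^2\ln(M/M_Z)/16\pi^2$, where $y_b$ is the Standard Model
coupling of the $b$ quark. This is at most about $10^{-4}$ for $M$ up to
$10^{16}$ GeV. The prediction is thus insensitive to the scale at which $A_4$ is
broken.

As inputs we use the Standard Model Yukawa couplings and mixing angles at $M_Z$
from Ref.~\cite{ahs25}:
\begin{eqnarray}
&&y_d=1.54(2)\times10^{-5},\qquad y_s=3.06(4)\times10^{-4},\qquad
y_b=1.630(9)\times10^{-2},\nonumber\\
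&&s_{12}=0.2251(8),\qquad s_{23}=0.04193(41),\qquad s_{13}=0.00370(8).
\label{input}
\end{eqnarray}
They give $z=2.533\times10^{-3}$, $\epsilon=3.524\times10^{-4}$, $g_{11}=0.9494$, and
$g_{22}=0.0530$. The CP phase enters $|V_{cd}|$ and $|V_{cs}|$, but over its whole
range it changes $\rho$ by less than $10^{-4}$. Substituting in Eqs.~(\ref{rho}),
(\ref{r}), and (\ref{rule}), and treating the input errors as independent, we find
\begin{equation}
\rho=0.9746\pm0.0009,\qquad r=0.437\pm0.008,\qquad \cos\Gamma=0.420\pm0.004.
\end{equation}
The central value is $\Gamma=65.16^\circ$, and the correction in Eq.~(\ref{Gamma})
is $0.05^\circ$. Hence
\begin{equation}
\gamma=(65.1\pm0.2)^\circ.
\label{gamma}
\end{equation}
The latest LHCb combination is $(63.2^{+2.3}_{-2.2})^\circ$ \cite{lhcb26}, the
average of the Particle Data Group is $(66.4^{+2.7}_{-2.8})^\circ$ \cite{pdg26}, and
the Bayesian indirect determination quoted in Ref.~\cite{lhcb26} is
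$(65.7\pm1.3)^\circ$. All three are within one standard deviation of
Eq.~(\ref{gamma}).

The angles in Eq.~(\ref{input}) come from a global fit, but the result depends
little on this choice. As $|V_{cb}|$ goes from $0.039$ to $0.043$, which covers
the exclusive and inclusive determinations, $\gamma$ goes only from $66.0^\circ$ to
$64.8^\circ$. We note also that Eq.~(\ref{gamma}) lies $2.4^\circ$ below $3\pi/8$,
the leading-order value for the triangle of Refs.~\cite{hs25,afhm26}. The next
generation of measurements is expected to reduce the errors on the angles by
nearly an order of magnitude (see Ref.~\cite{afhm26}), which would resolve such a
difference.

We can now return to $|V_{ub}|$ and $\beta$. With $\gamma$ fixed, the law of sines
gives
\begin{equation}
\left|\frac{V_{ub}}{V_{cb}}\right|
=\left|\frac{V_{cd}}{V_{ud}}\right|\frac{\sin\beta}{\sin(\beta+\gamma)}
=0.231\,\frac{\sin\beta}{\sin(\beta+65.1^\circ)}.
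\end{equation}
Unlike Eq.~(\ref{unitarity}), this curve does not use $J_{CP}$ as an input. For
$\beta=(22.6\pm0.5)^\circ$ \cite{pdg26}, we obtain
\begin{eqnarray}
&&|V_{ub}|=(3.72\pm0.09)\times10^{-3},\qquad
|V_{td}/V_{ts}|=0.208\pm0.001,\nonumber\\
&&J_{CP}=(3.10\pm0.09)\times10^{-5},\qquad \alpha=(92.3\pm0.5)^\circ.
\end{eqnarray}
The first two may be compared with $(3.82\pm0.20)\times10^{-3}$ from semileptonic
decays and $0.207\pm0.003$ from neutral $B$ mixing \cite{pdg24}.

The parameters themselves follow from Eqs.~(\ref{cube}) and (\ref{inverse}):
\begin{eqnarray}
&&h_1/h_2=0.236,\qquad h_2/h_3=0.0458,\qquad k=0.62,\nonumber\\
&&c=0.916,\qquad \arg b=-3.0^\circ,\qquad |v_1|:|v_2|:|v_3|=1:0.031:0.243.
\end{eqnarray}
Up to a permutation of the $v_j$, these hierarchies are similar to those of
Ref.~\cite{mst06}. The role of $k$ is seen from
$|V_{ub}/V_{cb}|\simeq(1-k)\,h_1/h_2$. For $k=0$ this ratio is too large, in accord
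with the observation of Ref.~\cite{mst06} that its $d$ sector is not sufficient by
itself. That sector nevertheless has the correct $\gamma$. A real $k$ of order
unity reduces $|V_{ub}|$ and preserves this phase.

We comment also on strong CP violation. The determinant of Eq.~(\ref{six}) does
not depend on $M$. In the basis $Wd^c/\sqrt3$, where CP acts on all quarks by
ordinary conjugation, $Wv$ is replaced by the Hermitian matrix
$WvW^\dagger/\sqrt3$. The determinant is then real, as is that of the $u$ mass
matrix. With a suitable choice of sign, $\bar\theta=0$ at tree level, as in the
mechanism of Nelson and Barr \cite{nb84}.

The limits of these results should be stated. The error in Eq.~(\ref{gamma}) is
that of the inputs. It does not include loops of heavy fields or further
operators suppressed by $\Lambda$. These depend on couplings not fixed by quark
data, and we have not calculated their effects on $\gamma$ or on $\bar\theta$. The
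mass hierarchies and the value of $k$ are inputs. In a full SU(5) theory, a
\underline{45} of Higgs bosons would separate the charged-lepton masses from those
of the $d$ quarks, as in Ref.~\cite{mst06}, but we have not constructed a neutrino
sector. Finally, the model was built with the present value of $\gamma$ known, so
its real test lies in more precise data.

In summary, $A_4$ with spontaneous CP violation describes the ten quark
observables with nine real parameters. The mass matrices are equivalent to the
single sum rule $2\rho\cos\Gamma=1-\rho^2r^2$, which contains only measured
quantities and is stable under renormalization. It gives
$\gamma=(65.1\pm0.2)^\circ$ without any CP-violating input, and thereby fixes
$|V_{ub}/V_{cb}|$ as a function of $\beta$. A measurement of $\gamma$ to a few
tenths of a degree will test it directly.

\newpage
\begin{thebibliography}{99}
\bibitem{mr01} E. Ma and G. Rajasekaran, Phys. Rev. {\bf D64}, 113012 (2001).
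\bibitem{bmv03} K. S. Babu, E. Ma, and J. W. F. Valle, Phys. Lett. {\bf B552},
207 (2003).
\bibitem{mst06} E. Ma, H. Sawanaka, and M. Tanimoto, hep-ph/0606103.
\bibitem{jarlskog} C. Jarlskog, Phys. Rev. Lett. {\bf 55}, 1039 (1985).
\bibitem{gss13} R. Gonz\'alez Felipe, H. Ser\^odio, and J. P. Silva, Phys. Rev.
{\bf D87}, 055010 (2013).
\bibitem{bcrs23} I. Br\'ee, S. Carr\^olo, J. C. Rom\~ao, and J. P. Silva,
arXiv:2301.04676.
\bibitem{pt26} S. T. Petcov and M. Tanimoto, arXiv:2601.04529.
\bibitem{hs25} P. F. Harrison and W. G. Scott, arXiv:2501.18508.
\bibitem{afhm26} N. Arkani-Hamed, C. Figueiredo, L. J. Hall, and C. A. Manzari,
arXiv:2607.27315.
\bibitem{akls11} S. Antusch, S. F. King, C. Luhn, and M. Spinrath, Nucl. Phys.
{\bf B850}, 477 (2011); S. Antusch, M. Holthausen, M. A. Schmidt, and
M. Spinrath, Nucl. Phys. {\bf B877}, 752 (2013).
\bibitem{geom} G. C. Branco, J.-M. G\'erard, and W. Grimus, Phys. Lett.
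{\bf B136}, 383 (1984); M.-C. Chen and K. T. Mahanthappa, Phys. Lett.
{\bf B681}, 444 (2009).
\bibitem{bc12} S. M. Barr and H.-Y. Chen, arXiv:1208.6546.
\bibitem{gcp} M. Holthausen, M. Lindner, and M. A. Schmidt, JHEP {\bf 1304}, 122
(2013); F. Feruglio, C. Hagedorn, and R. Ziegler, JHEP {\bf 1307}, 027 (2013).
\bibitem{ahs25} S. Antusch, K. Hinze, and S. Saad, arXiv:2510.01312. We use the
values based on the 2024 Particle Data Group masses.
\bibitem{lhcb26} R. Aaij {\it et al.} (LHCb Collaboration), arXiv:2611.26449.
\bibitem{pdg26} F. Takahashi {\it et al.} (Particle Data Group), Int. J. Mod.
Phys. {\bf A41}, 2630011 (2026), as quoted in Ref.~\cite{afhm26}.
\bibitem{pdg24} S. Navas {\it et al.} (Particle Data Group), Phys. Rev.
{\bf D110}, 030001 (2024).
\bibitem{nb84} A. E. Nelson, Phys. Lett. {\bf B136}, 387 (1984); S. M. Barr,
Phys. Rev. Lett. {\bf 53}, 329 (1984).
\end{thebibliography}

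\end{document}
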